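\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\bq}{\mathbf q}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\begin{document}

\title{Almost Everywhere Unobservability of Singlet Correlations in a Classical Experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent Gill (2014) showed that Christian's experiment with exploding balls must miss the singlet correlation at one or more of four suitable pairs of directions. We show that it misses at \emph{almost every} pair, provided that the distribution of the directions gives no mass to curves of finite length. For uniform directions the chance of coming within $\eps$ is at most $7\eps^{1/3}$, and the exponent is sharp. For any atomless distribution of directions, every local model with perfect anticorrelation misses with probability at least $1/3$, which is also sharp, and every local model whatsoever misses with probability at least $1/80$.
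\end{abstract}

\noindent In his comment on Christian [1], Gill [2] used the CHSH inequality to show that a proposed macroscopic experiment cannot produce the singlet correlations. That argument finds one bad pair of directions among four, and it presumes that the available directions are spread over the sphere. Here we find out how \emph{many} pairs must be bad, with and without such a presumption. Among any $N\ge5$ axes, at most $\lfloor N^2/3\rfloor$ pairs can come out right. This bound is attained, it has a version which tolerates errors, and it holds for all the models of Bell's original paper [3]. If the directions are spread out, even in a very weak sense, the proportion of pairs which the experiment gets right falls from two thirds to zero.

In run $k$ of the experiment a ball breaks into two fragments with opposite angular momenta, whose directions $\pm\bs^k\in S^2$ are recorded. After $n$ runs the experimenter picks directions $\ba$ and $\bb$ and computes
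$$
\cE_\mu(\ba,\bb)~=~-\int \sign(\bs\cdot\ba)\,\sign(\bs\cdot\bb)\,\mu(d\bs),
$$
where $\mu$ is the empirical distribution of $\bs^1,\dots,\bs^n$ and $\sign 0=0$. The hoped-for answer is $-\ba\cdot\bb$. We allow $\mu$ to be any probability measure. More generally, call $\cE$ \emph{local} if $\cE(\ba,\bb)=-\Ex\,X(\ba)Y(\bb)$ for jointly measurable random functions $X,Y$ with values in $[-1,1]$, and \emph{matched} if one can take $X=Y$. Every $\cE_\mu$ is matched. So is every local correlation with perfect anticorrelation, since $\cE(\ba,\ba)=-1$ forces $X(\ba)=Y(\ba)$ almost surely.

Let $\ba$ and $\bb$ be drawn independently from a probability measure $\nu$ on $S^2$. Drawing them from the observed directions, as Christian prescribes, is the case $\nu=\mu$. Call a pair \emph{$\eps$-correct} if $|\cE(\ba,\bb)+\ba\cdot\bb|\le\eps$, and \emph{correct} if this holds with $\eps=0$. Write $p_\eps(\cE,\nu)$ for the probability of an $\eps$-correct pair. We measure the concentration of $\nu$ by
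$$
m(r)~=~\sup_{\bz\in\mathbb R^3}\nu\bigl\{\ba:\ |\ba-\bz|\le r\ \text{or}\ |\ba+\bz|\le r\bigr\}.
$$
If $\nu$ has no atoms, then $m(0)=0$ and $m(r)\to0$ as $r\to0$.

\medskip

Now let $\cE$ be matched, and pick four directions $\bv_1,\dots,\bv_4$ all six pairs of which are $\eps$-correct. Given $X$, choose independent signs $\sigma_i=\pm1$ with means $X(\bv_i)$. Then $\Ex\,\sigma_i\sigma_j$ is within $\eps$ of $\bv_i\cdot\bv_j$ for $i\ne j$, and equal to it for $i=j$. This stays true if we reverse a vector together with its random sign. Four vectors in space are linearly dependent, so after reversing and renumbering we have $\sum c_i\bv_i=0$ with $1=c_1\ge c_2\ge c_3\ge c_4\ge0$. For every $d\in\{0,1\}^4$ it follows that
\begin{align*}
\Ex\,(c\cdot\sigma)(d\cdot\sigma)&~\le~\eps\sum_{i\ne j}c_id_j,\\
\Bigl|\sum_i d_i\bv_i\Bigr|^2&~\le~\Ex\,(d\cdot\sigma)^2+\eps\sum_{i\ne j}d_id_j.
\end{align*}
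If $c_4\le2/3$, take $d=(1,1,0,0)$. When $d\cdot\sigma=2$ we have $c\cdot\sigma\ge1+c_2-c_3-c_4\ge1/3$. By symmetry under $\sigma\mapsto-\sigma$, therefore, $(d\cdot\sigma)^2\le6(c\cdot\sigma)(d\cdot\sigma)$ for all $\sigma$, and $|\bv_1+\bv_2|^2\le6\cdot\frac{16}3\eps+2\eps=34\eps$. If $c_4>2/3$, take $d=(1,1,1,1)$. Then $c\cdot\sigma>1$ when $d\cdot\sigma=2$, and $c\cdot\sigma>2$ when $d\cdot\sigma=4$. Hence $(d\cdot\sigma)^2\le2(c\cdot\sigma)(d\cdot\sigma)$ and $|\sum\bv_i|^2\le24\eps+12\eps=36\eps$. In terms of the original vectors, and with $r=6\sqrt\eps$, we have shown that for some choice of signs
\begin{equation}\label{four}
|\bv_i\pm\bv_j|\le r\ \text{ for some } i\ne j,\quad\text{or}\quad|\bv_1\pm\bv_2\pm\bv_3\pm\bv_4|\le r.
\end{equation}

Make a graph on $S^2$ by joining $\ba$ to $\bb$ when the pair is $\eps$-correct and both of $|\ba\pm\bb|$ exceed $r$. Let $\tau_k$ be the probability that $k$ independent draws from $\nu$ are all joined to one another. Clearly $\tau_2\ge p_\eps-m(r)$. By \eqref{four}, a common neighbour of a triangle lies within $r$ of one of the points $\pm(\bv_1\pm\bv_2\pm\bv_3)$, so $\tau_4\le4m(r)\tau_3$. Let $g$ denote the $\nu$-measure of the set of common neighbours of its arguments. Then
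\begin{align*}
g(\ba)+g(\bb)&~\le~1+g(\ba,\bb),\\
g(\ba,\bb)+g(\ba,\bc)+g(\bb,\bc)&~\le~1+2g(\ba,\bb,\bc).
\end{align*}
Suppose that $\tau_2>1/2$. Integrate the first line over edges and the second over triangles, and apply the Cauchy--Schwarz inequality to the left sides. This gives $2\tau_2^2\le\tau_2+\tau_3$ and $3\tau_3^2/\tau_2\le\tau_3+2\tau_4$. Thus $\tau_3>0$ and $3\tau_2-2\le\tau_4/\tau_3\le4m(r)$. The bound $3\tau_2-2\le4m(r)$ is trivial when $\tau_2\le1/2$. Consequently \emph{for every matched correlation, every $\nu$ and every $\eps\ge0$,}
\begin{equation}\label{twothirds}
p_\eps(\cE,\nu)~\le~\frac23+\frac73\,m(6\sqrt\eps).
\end{equation}
This applies to each finite data set, with the settings drawn from the data. The radius has the right order: if $\nu$ is uniform on a small cap of diameter $\sqrt{2\eps}$, a single ball spinning about the centre of the cap makes every pair $\eps$-correct.

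For $\eps=0$ we can count exactly. Take $N$ directions on distinct axes and join the correct pairs. By \eqref{four}, a common neighbour of a triangle $\bv_1,\bv_2,\bv_3$ has the form $\bv_4=\delta_1\bv_1+\delta_2\bv_2+\delta_3\bv_3$ with $\delta_i=\pm1$. Then $\sigma_4-\delta_1\sigma_1-\delta_2\sigma_2-\delta_3\sigma_3$ has mean square zero, so the patterns $(\sigma_1,\sigma_2,\sigma_3)=\pm\delta$ never occur. This excludes one of the four possible values
$$
(+,+,+),\quad(+,-,-),\quad(-,+,-),\quad(-,-,+)
$$
of $(\sigma_1\sigma_2,\sigma_1\sigma_3,\sigma_2\sigma_3)$. A second common neighbour would exclude a second value. The two remaining values agree in one place, which would make some $\bv_i\cdot\bv_j$ with $i\ne j$ equal to $\pm1$. So a triangle has at most one common neighbour, and five vertices span at most $8=\lfloor5^2/3\rfloor$ edges. A graph with $N\ge6$ vertices and $\lfloor N^2/3\rfloor+1$ edges has a vertex of degree at most $\lfloor2N/3+2/N\rfloor=\lfloor2N/3\rfloor$, and deleting that vertex leaves more than $\lfloor(N-1)^2/3\rfloor$ edges. By induction, \emph{for every matched correlation and any $N\ge5$ directions on distinct axes,}
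\begin{equation}\label{turan}
\#\bigl\{i<j:\ \cE(\bv_i,\bv_j)=-\bv_i\cdot\bv_j\bigr\}~\le~\lfloor N^2/3\rfloor.
\end{equation}

This also tells us when the experiment, carried out to the letter, is right at \emph{all} pairs of observed directions, equal pairs included. No two of the directions can be orthogonal, because $\cE_\mu(\ba,\ba)=-1$, and by \eqref{turan} they occupy at most four axes. With four axes we could arrange that $\sum\bv_i=0$, and hence that $\sum\sign(\bs\cdot\bv_i)=0$ for each observed $\bs$. Each $\bv_j$ would then make an acute angle with exactly one of the others, and two such partners would have the same outcome in every run, so would coincide. The same contradiction arises with two axes, and with three which can be oriented to make acute angles. Apart from a single axis, this leaves three axes at obtuse angles. If their relative frequencies are $w_1,w_2,w_3$, the requirement is $\bv_i\cdot\bv_j=2w_k-1<0$ for $\{i,j,k\}=\{1,2,3\}$. Three balls spinning about three vertices of a regular tetrahedron meet it. Thus the presumption in [2] cannot simply be deleted, but these are the only exceptions.

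\medskip

Next we show that exploding balls attain the bounds \eqref{twothirds} and \eqref{turan}. Let $\be$ be the north pole and let $\bu_1,\bu_2,\bu_3$ be equally spaced on the equator. Put $\ba_i(t)=(\bu_i+t\be)/\sqrt{1+t^2}$. For $i\ne j$,
$$
\ba_i(t)\cdot\ba_j(t')~=~K(t,t')~=~\frac{tt'-1/2}{\sqrt{(1+t^2)(1+t'^2)}}.
$$
The derivatives $K_1=\partial_tK$ and $K_{12}=\partial_t\partial_{t'}K$ are positive multiples of $t'+t/2$ and $1-tt'/2$ respectively. Restrict $t$ and $t'$ to $I=[\alpha,\beta]$, where $1/\sqrt8<\alpha<\beta<1/2$. This gives three short arcs, on which $K<0$, $K_1>0$ and $K_{12}>0$. Note that $K(\alpha,\alpha)$ decreases to $-1/3$ as $\alpha\downarrow1/\sqrt8$.

Whenever $T_1+T_2+T_3=0$, the direction $\bs$ of $\be-\frac23\sum T_i\bu_i$ satisfies $\sign(\bs\cdot\ba_i(t))=\sign(t-T_i)$ for each $i$. Define a positive measure $\rho$ on such directions as a sum of six pieces. For each unordered pair $\{i,j\}$, give $(T_i,T_j)=(x,y)\in I^2$ the density $\frac14K_{12}(x,y)$, the third number being $-x-y$. For each $i$, give $T_i=x\in I$ the density $\frac12K_1(x,\alpha)$, the other two numbers being $-x/2$. The function
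$$
L(t,t')~=~\int\sign(t-T_i)\,\sign(t'-T_j)\,d\rho
$$
on $I^2$ is symmetric, and is the same for all $i\ne j$. Only the three pieces with $T_i\in I$ contribute to its derivative in $t$, which is
$$
\frac12\int_IK_{12}(t,y)\sign(t'-y)\,dy+\frac12\int_IK_{12}(t,y)\,dy+K_1(t,\alpha)~=~K_1(t,t').
$$
By symmetry the derivatives in $t'$ agree too, so $K-L$ is a constant $\kappa$. As $\beta\downarrow\alpha$, the total mass $M$ of $\rho$ tends to $0$ and $\kappa\to K(\alpha,\alpha)$. For $\beta$ close to $\alpha$, therefore,
$$
w=\tfrac34(1-M-\kappa)\qquad\text{and}\qquad w'=\tfrac14(1-M+3\kappa)
$$
are positive. Form $\mu$ by adding to $\rho$ a mass $w$ spread evenly over the three arcs and a mass $w'$ spread over a tiny cap about $\be$. A direction on an arc gives outcome $+1$ on that arc and $-1$ on the other two, and a direction in the cap gives $+1$ on all three. So $\mu$ is an atomless probability measure, and $-\cE_\mu=L-w/3+w'=K$ between different arcs.

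Every pair of directions on different arcs is thus correct. Dividing $N$ directions as equally as possible among the arcs gives equality in \eqref{turan}. Taking $\nu$ uniform on the arcs gives $p_0=2/3$. Even with $\nu=\mu$ we have $p_0\ge\frac23w^2$, and $w$ can be as near to $1$ as we like. By the law of large numbers, a long series of independent runs from $\mu$ does asymptotically at least as well for each fixed $\eps>0$. \emph{The constant $2/3$ is therefore best possible, also under Christian's own instructions.}

\medskip

It is no accident that this example uses arcs. Suppose that $\nu$ gives mass zero to every curve of finite length, as it does for instance if it has a density, or if $m(r)=o(r)$. Suppose also that the set $S$ of correct pairs for some $\cE_\mu$ has positive probability. Pairs with $\ba\cdot\bb\in\{0,\pm1\}$ form a null set. Hence there is a pair $(\ba_0,\bb_0)$ with $0<|\ba_0\cdot\bb_0|<1$, every neighbourhood of which meets $S$ in positive measure. Let $\bn$ be a unit normal to $\ba_0$ and $\bb_0$. Put $\bt=\bn\times\ba_0+\eta\bn$ and $\bt'=\pm\bn\times\bb_0+\eta\bn$, choosing the sign and a small $\eta>0$ so that
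$$
\bt\cdot\bt'=\eta^2-|\ba_0\cdot\bb_0|<0,\qquad\bn\cdot\bt=\bn\cdot\bt'=\eta>0.
$$
There are narrow open cones $C$ about $\bt$ and $C'$ about $\bt'$, and a neighbourhood $O$ of $\bn$, such that $\bx\cdot\by<0$, $\bs\cdot\bx>0$ and $\bs\cdot\by>0$ for all $\bx\in C$, $\by\in C'$, $\bs\in O$. Take caps $U$ about $\ba_0$ and $V$ about $\bb_0$ so small that the great circle $\bs^\perp$ can meet both only if $\bs\in\pm O$. If $\ba,\ba'\in U$ and $\bb,\bb'\in V$ satisfy $\ba-\ba'\in C$ and $\bb-\bb'\in C'$, then
$$
\bigl(\sign(\bs\cdot\ba)-\sign(\bs\cdot\ba')\bigr)\bigl(\sign(\bs\cdot\bb)-\sign(\bs\cdot\bb')\bigr)~\ge~0
$$
for every $\bs$. Indeed, both factors are nonnegative on $O$, both are nonpositive on $-O$, and elsewhere one of them vanishes. If all four pairs were correct, the $\mu$-integral of this product would be $(\ba-\ba')\cdot(\bb-\bb')<0$. So $S$ contains no such rectangle.

On the other hand, if $U$ is small, every set $Z\subset U$ of positive measure has two points whose difference is in $C$. For chords of $U$ are nearly orthogonal to $\ba_0$, so the direction of a chord outside $\pm C$ has a component along $\ba_0\times\bt$ which is bounded away from zero. If $Z$ had no difference in $C$, projection onto $\ba_0\times\bt$ would have a Lipschitz inverse on the image of $Z$, and $Z$ would lie on a curve of finite length. The same goes for $V$ and $C'$. Now measurable sets can be approximated by finite disjoint unions of product sets, so $S$ fills more than half of some product $U'\times V'\subset U\times V$ of positive measure. The points of $U'$ whose sections in $S$ fill more than half of $V'$ form a set of positive measure. Choose two of them with $\ba-\ba'\in C$. Their sections overlap in a subset of $V'$ of positive measure, in which we choose $\bb,\bb'$ with $\bb-\bb'\in C'$. This is a forbidden rectangle. We conclude that \emph{if $\nu$ gives no mass to curves of finite length, then}
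\begin{equation}\label{null}
p_0(\cE_\mu,\nu)=0\quad\text{\emph{for every} }\mu.
\end{equation}

Two consequences follow for finite data. First, \emph{for such $\nu$ we have $\sup_\mu p_\eps(\cE_\mu,\nu)\to0$ as $\eps\to0$.} By compactness it is enough to consider $\eps_n\to0$ and $\mu_n\to\mu$ weakly. Great circles are $\nu$-null, so the integrand defining $\cE_\mu$ is a continuous function of $\bs$ with values in $L^1(\nu\otimes\nu)$. Thus $\cE_{\mu_n}\to\cE_\mu$ in $L^1$, and $\limsup p_{\eps_n}(\cE_{\mu_n},\nu)\le p_\eps(\cE_\mu,\nu)$ for each $\eps>0$. Let $\eps\to0$ and use \eqref{null}.

Second, \emph{if the empirical distributions $\mu_n$ converge weakly to a measure $\mu$ giving no mass to curves of finite length, then $p_{\eps_n}(\cE_{\mu_n},\mu_n)\to0$ whenever $\eps_n\to0$.} In this case great circles are $\mu$-null, so $\cE_{\mu_n}(\ba_n,\bb_n)\to\cE_\mu(\ba,\bb)$ whenever $(\ba_n,\bb_n)\to(\ba,\bb)$. The convergence is therefore uniform and the limit is continuous. The $\eps$-correct pairs for $\cE_\mu$ form a closed set, and weak convergence gives $\limsup p_{\eps_n}(\cE_{\mu_n},\mu_n)\le p_\eps(\cE_\mu,\mu)$. Again let $\eps\to0$.

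\medskip

For the uniform distribution $\omega$ we can find the rate. Choose a uniformly random orthonormal pair $\be_1,\be_2$ and put $\bh(x)=\be_1\cos x+\be_2\sin x$. Independently choose $(x,y)$ with density $\sin(y-x)/2\pi$ on $0<x<\pi$, $x<y<x+\pi$. Then $\ba=\bh(x)$ and $\bb=\bh(y)$ are independent and uniform. Condition on the circle $\bh$; almost surely $\mu$ has no atom at its poles. Let $F(x)$ be the $\mu$-average of the number of zeros of $\bs\cdot\bh$ in $(0,x]$. These zeros are $\pi$ apart, so for almost all of our pairs $(x,y)$ the error $\cE_\mu(\ba,\bb)+\ba\cdot\bb$ equals
$$
\Phi(x,y)~=~\cos(y-x)+2F(y)-2F(x)-1.
$$
Use this formula to define $\Phi$ on all of $R=(0,\pi)\times(0,2\pi)$. Convolution with $e^{i\lambda\cos x}$ on $L^2(0,2\pi)$ is diagonal in the Fourier basis, with eigenvalues $2\pi i^kJ_k(\lambda)$. By a theorem of Landau [4], the Bessel functions satisfy $|J_k(\lambda)|\le0.7858\,|\lambda|^{-1/3}$ for all integers $k$ and real $\lambda\ne0$. The other factors of $e^{i\lambda\Phi}$ have modulus one and depend on one variable each. Hence
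$$
\Bigl|\frac1{2\pi}\iint_Re^{i\lambda\Phi}\,dx\,dy\Bigr|~\le~\sqrt{\pi\cdot2\pi}\cdot0.7858\,|\lambda|^{-1/3}~\le~3.5\,|\lambda|^{-1/3}.
$$
If $G$ is standard normal, the indicator of $|\Phi|\le\eps$ is at most
$$
e^{1/6}\exp\bigl(-\Phi^2/(6\eps^2)\bigr)~=~e^{1/6}\,\Ex\exp\bigl(iG\Phi/(\sqrt3\,\eps)\bigr).
$$
The density of $(x,y)$ is at most $1/2\pi$, so the conditional probability of an $\eps$-correct pair is at most $3.5\,(3e)^{1/6}\,\Ex|G|^{-1/3}\,\eps^{1/3}$. Here $(3e)^{1/6}<1.42$ and $\Ex|G|^{-1/3}=2^{-1/6}\Gamma(1/3)/\sqrt\pi<1.35$. Therefore \emph{whatever the angular momenta,}
\begin{equation}\label{rate}
p_\eps(\cE_\mu,\omega)~\le~7\,\eps^{1/3}.
\end{equation}

For an example in the other direction, let $B$ be the set of $\bs$ with $|s_1|\le1/\pi$ or $|s_2|\le1/\pi$. Since $\omega(B)<2/\pi$, there is a probability measure $\mu$ whose density with respect to $\omega$ is $\pi/2$ on $B$ and constant off $B$. Let $\ba$ and $\bb$ lie within angle $\arcsin(1/\pi)$ of the first and second coordinate vectors respectively. Off $B$ the product of the two signs is $\sign(s_1s_2)$, whose integral there is zero. Consequently
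$$
\cE_\mu(\ba,\bb)~=~\frac\pi2\,\cE_\omega(\ba,\bb)~=~-\arcsin(\ba\cdot\bb),
$$
and the error is at most $0.6\,|\ba\cdot\bb|^3$. For $\eps\le1$, the pairs in these two caps with $|\ba\cdot\bb|\le\eps^{1/3}$ have probability at least a positive constant times $\eps^{1/3}$. Replace $\mu$ by a random sample of size $n\ge13/\eps^2$. By Chebyshev's inequality each such pair is still $\eps$-correct with probability at least one half, so some sample retains at least half of their measure. \emph{The exponent in \eqref{rate} is thus best possible, also for finite data sets.}

\medskip

Finally, let $\cE$ be any local correlation, matched or not. Put $r=20\sqrt\eps$, and join $\ba$ to $\bb$ if $(\ba,\bb)$ and $(\bb,\ba)$ are both $\eps$-correct and both of $|\ba\pm\bb|$ exceed $r$. An edge has probability at least $2p_\eps-1-m(r)$. Suppose that $\bv_1,\dots,\bv_{41}$ are all joined to one another. The differences between the $82$ points $\pm\bv_i$ lie on at most $41^2$ lines through the origin. Choose coordinates in which the third axis makes an angle $\gamma$ with $\sin^2\gamma>6\cdot10^{-4}$ with each of these lines. This can be done because each line rules out a fraction less than $3.1\cdot10^{-4}$ of the sphere.

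One closed octant from each opposite pair defines a partial order, and any two points are comparable in one of these four orders. Label each of our points with the sizes of the longest chains which end at it in the four orders. Different points get different labels. As $82>3^4$, there is a chain $\bq_1,\bq_2,\bq_3,\bq_4$. After reflecting coordinates, its successive increments $\bx,\by,\bz$ lie in the positive octant.

The chain uses four different axes. For if it contained $-\bv\le\bv$, the absolute coordinates of any other member would be all at most, or all at least, those of $\bv$, and so equal to them. The chain would then run along three edges of a box, one of them parallel to the third axis, which we have excluded. In particular $\bx,\by,\bz$ are all longer than $r$.

Moreover, two of the unit vectors along $\bx,\by,\bz$ have inner product greater than $1/100$. Suppose not. Each has a coordinate of at least $1/\sqrt3$, and these must be in three different places. The vector with a large third coordinate then has its other coordinates at most $\sqrt3/100$, again contrary to the choice of axis. It follows that
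$$
\bq_1\cdot\bq_2+\bq_3\cdot\bq_2+\bq_3\cdot\bq_4-\bq_1\cdot\bq_4~=~2+\bx\cdot\by+\by\cdot\bz+\bx\cdot\bz~>~2+4\eps.
$$
Attach the outcomes $-X(\bv_i)$ and $-Y(\bv_i)$ to the point $-\bv_i$. All four pairs on the left are then $\eps$-correct, in contradiction with the CHSH inequality [5]. So there is no clique of size $41$. By Tur\'an's theorem [6], a graph on $n$ vertices with no such clique has at most $\frac{39}{40}n^2/2$ edges. Applying this to $n$ independent draws from $\nu$ and letting $n\to\infty$, we find that an edge has probability at most $39/40$. Hence \emph{for every local correlation, every $\nu$ and every $\eps\ge0$,}
\begin{equation}\label{general}
p_\eps(\cE,\nu)~\le~\frac{79}{80}+\frac12\,m(20\sqrt\eps).
\end{equation}

We have not found the best constant in \eqref{general}, but it is at least $3/4$, so that the hypothesis of \eqref{twothirds} is needed. Let $\nu$ be uniform on caps of radius $1/108$ about the vertices $\bv_i$ of a regular tetrahedron. For $\ba$ in cap $i$ and $\bb$ in cap $j\ne i$ we have $\ba\cdot\bb=-\frac13+(\ba-\bv_i)\cdot\bb+\bv_i\cdot(\bb-\bv_j)$. Write this in coordinates and insert the indicators of the caps. Between different caps, $\ba\cdot\bb$ then equals $-\frac13$ plus $\frac1{108}$ times a sum of $72$ products $X(\ba)Y(\bb)$ with $|X|,|Y|\le1$. Since $\frac13+\frac{72}{108}=1$, this defines a local correlation with $p_0\ge3/4$.

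\medskip

Earlier quantitative work has mostly concerned the \emph{size} of the discrepancy between classical and singlet correlations. Bell [3] bounded it from below in the uniform norm, and Gr\"ubl and Wurzer [7] did so in mean square. Kent and Pital\'ua-Garc\'ia [8], Gill [9] and Llamas et al.\ [10] studied rotationally averaged models. Closest to the present question are Liang et al.\ [11], who showed that four uniformly random directions violate some CHSH inequality with probability $2(\pi-3)\approx0.283$, and Parisio [12], who made a similar computation for Bell's original inequality. A union bound turns the first of these into the statement that every local model is wrong on at least $7\%$ of uniform pairs. For uniform directions and unmatched models that is better than \eqref{general}, whose point is that $\nu$ is arbitrary. I know of no earlier bound valid for arbitrary $\nu$, and of no earlier sharp bound on the proportion of correct pairs.

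Several of the tools are borrowed. The case $\eps=0$ of \eqref{four} is a close relative of the theorem of Danzer and Gr\"unbaum [13] that eight points in space without an obtuse angle form a box. The clique count leading to \eqref{twothirds} is that of Moon and Moser [14], and the induction leading to \eqref{turan} is Dirac's [15]. The criterion by cones for lying on a curve is standard, see Mattila [16]. The passage from oscillatory integrals to sublevel sets is as in Carbery, Christ and Wright [17], and the labelling by chains comes from the usual proof of the theorem of Erd\H{o}s and Szekeres [18].

\section*{References}
\raggedright
\frenchspacing

\noindent
[1] ~ J.~Christian (2014). Macroscopic Observability of Spinorial Sign Changes under $2\pi$ Rotations. \textit{Int.\ J.\ Theor.\ Phys.} DOI 10.1007/s10773-014-2412-2

\medskip\noindent
[2] ~ R.D.~Gill (2014). Macroscopic Unobservability of Spinorial Sign Changes. \texttt{arXiv:1412.2677}

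\medskip\noindent
[3] ~ J.S.~Bell (1964). On the Einstein Podolsky Rosen paradox. \textit{Physics} \textbf{1}, 195--200.

\medskip\noindent
[4] ~ L.J.~Landau (2000). Bessel functions: monotonicity and bounds. \textit{J.\ London Math.\ Soc.} \textbf{61}, 197--215.

\medskip\noindent
[5] ~ J.F.~Clauser, M.A.~Horne, A.~Shimony and R.A.~Holt (1969). Proposed experiment to test local hidden-variable theories. \textit{Phys.\ Rev.\ Lett.} \textbf{23}, 880--884.

\medskip\noindent
[6] ~ P.~Tur\'an (1941). On an extremal problem in graph theory (in Hungarian). \textit{Mat.\ Fiz.\ Lapok} \textbf{48}, 436--452.

\medskip\noindent
[7] ~ G.~Gr\"ubl and L.~Wurzer (2010). Lower bound for the mean square distance between classical and quantum spin correlations. \texttt{arXiv:1011.2102}

\medskip\noindent
[8] ~ A.~Kent and D.~Pital\'ua-Garc\'ia (2014). Bloch-sphere colorings and Bell inequalities. \textit{Phys.\ Rev.\ A} \textbf{90}, 062124.

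\medskip\noindent
[9] ~ R.D.~Gill (2020). The triangle wave versus the cosine: How classical systems can optimally approximate EPR-B correlations. \texttt{arXiv:1312.6403}

\medskip\noindent
[10] ~ D.~Llamas, D.~Chistikov, A.~Kent, M.~Paterson and O.~Goulko (2025). Optimal Local Simulations of a Quantum Singlet. \texttt{arXiv:2504.20953}

\medskip\noindent
[11] ~ Y.-C.~Liang, N.~Harrigan, S.D.~Bartlett and T.~Rudolph (2009). Nonclassical correlations from randomly chosen local measurements. \texttt{arXiv:0909.0990}

\medskip\noindent
[12] ~ F.~Parisio (2015). Analytic quantification of the singlet nonlocality for the first Bell's inequality. \texttt{arXiv:1511.01027}

\medskip\noindent
[13] ~ L.~Danzer and B.~Gr\"unbaum (1962). \"Uber zwei Probleme bez\"uglich konvexer K\"orper von P.~Erd\H{o}s und von V.L.~Klee. \textit{Math.\ Z.} \textbf{79}, 95--99.

\medskip\noindent
[14] ~ J.W.~Moon and L.~Moser (1962). On a problem of Tur\'an. \textit{Magyar Tud.\ Akad.\ Mat.\ Kutat\'o Int.\ K\"ozl.} \textbf{7}, 283--286.

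\medskip\noindent
[15] ~ G.~Dirac (1963). Extensions of Tur\'an's theorem on graphs. \textit{Acta Math.\ Acad.\ Sci.\ Hungar.} \textbf{14}, 417--422.

\medskip\noindent
[16] ~ P.~Mattila (1995). \textit{Geometry of Sets and Measures in Euclidean Spaces}, Chapter 15. Cambridge University Press.

\medskip\noindent
[17] ~ A.~Carbery, M.~Christ and J.~Wright (1999). Multidimensional van der Corput and sublevel set estimates. \textit{J.\ Amer.\ Math.\ Soc.} \textbf{12}, 981--1015.

\medskip\noindent
[18] ~ P.~Erd\H{o}s and G.~Szekeres (1935). A combinatorial problem in geometry. \textit{Compositio Math.} \textbf{2}, 463--470.

\end{document}
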